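\documentclass{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}_p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\begin{document}

\title[Minimal thinness for the $p$-Laplacian]{Fine boundary limits and minimal thinness for the $p$-Laplacian in Lipschitz domains}
\author{Claude}
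\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a Lipschitz epigraph, let $1<p<\infty$, and let $h$ be the positive $p$-harmonic function in $\Omega$ which vanishes on $\partial\Omega$. We prove that, for every positive $p$-superharmonic function $u$, the quotient $u/h$ has a limit at every boundary point outside an exceptional set, and we determine the exceptional sets exactly. The same holds at infinity for $p$-subharmonic functions of finite positive type. This extends theorems of Ahlfors--Heins, Lelong-Ferrand, Na\"im and Aikawa to $p\ne2$. The proofs rest on a Green identity for the equation satisfied by $u/h$, which has natural growth in the gradient.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{I}

This article concerns the behaviour, at a prescribed boundary point or at infinity, of super- and subsolutions of
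\[
-\Delta_pu:=-\dv(|\nabla u|^{p-2}\nabla u)=0\quad\text{in }\Omega ,
\]
where $1<p<\infty$ and $\Omega\subset\R^N$, $N\ge2$, is a Lipschitz domain. We ask whether the quotient of such a function by a positive solution vanishing on $\partial\Omega$ has a limit, and which sets must be discarded in taking that limit.
\medbreak

For $p=2$ the answer is the theory of minimal thinness. Ahlfors and Heins \cite{AH} considered subharmonic functions of at most linear growth in a half-plane which are non-positive on the boundary. They proved that $u(r\theta)/r$ converges for all directions $\theta$ outside a set of capacity zero. Lelong-Ferrand \cite{LF} identified the exceptional sets in a half-space; see also \cite{EJ}. Na\"im \cite{Na} then showed, in any Greenian domain, that the quotient of a positive superharmonic function by the Green function has a minimal fine limit at every minimal Martin boundary point. Geometric tests for minimal thinness are due to Beurling \cite{Be}, Maz'ya \cite{Ma} and Dahlberg \cite{Da}. Aikawa \cite{Ai} gave a necessary and sufficient one in terms of the capacities of $E\cap Q$, where $Q$ runs through the Whitney cubes. This theory relies on the Riesz--Martin representation.
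\medbreak

For $p\neq2$ the corresponding questions at \emph{interior} points are well understood. Thin sets were characterized by Kilpel\"ainen and Mal\'y \cite{KM}. More recently Liu, Ma, Qing and Zhong \cite{LMQZ} proved that the quotient of a $p$-superharmonic function by the fundamental solution has a limit outside a set which is thin in a suitable sense. Both works use Wolff potential estimates, which do not reach the boundary.
\medbreak

At the boundary, Lewis and Nystr\"om \cite{LN1,LN2} proved that the quotient of two positive \emph{solutions} which vanish on a piece of a Lipschitz boundary is H\"older continuous. See Hara \cite{Ha} for the boundary Harnack principle in uniform domains. For super- and subsolutions, the results we know are one-sided bounds, such as Lindqvist's Phragm\'en--Lindel\"of theorem \cite{Li} and the boundary weak Harnack inequality of \cite{DFJ}. Moreover, other parts of the linear boundary theory are false when $p\ne2$. Fatou's theorem fails \cite{Wo,ALV}, and the line is a finite union of sets of $p$-harmonic measure zero \cite{LMW}. To our knowledge, no counterpart of the theorems of Ahlfors--Heins, Lelong-Ferrand and Na\"im was available for $p\neq2$, even in the half-plane.
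\medbreak

We establish such counterparts under the assumption
\[\tag{$A$}\label{A}
\left\{\begin{aligned}
&1<p<\infty,\quad N\ge2,\quad \Omega=\{(x',x_N):x_N>\varphi(x')\},\\
&\varphi:\R^{N-1}\to\R\text{ is Lipschitz with constant }L,\text{ and }\varphi(0)=0 .
\end{aligned}\right.
\]
Up to a constant factor, there is exactly one positive $p$-harmonic function $h$ in $\Omega$ which vanishes continuously on $\partial\Omega$ (see Section \ref{II}). In a half-space, $h=x_N$.

Fix a Whitney decomposition of $\Omega$ into closed dyadic cubes $Q$ with $4\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\Omega)\le10\operatorname{diam}Q$. Let $x_Q$ be the center of $Q$ and $2Q$ the open concentric cube of double side. For an arbitrary set $E\subset\Omega$ put
\begin{equation}\label{SQ}
\cS_Q(E)=\Big(\frac{h(x_Q)}{h(|x_Q|e_N)}\Big)^{p}\ \frac{\capa(E\cap Q,2Q)}{|x_Q|^{N-p}} .
\end{equation}

\begin{definition}
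The set $E$ is \emph{minimally $p$-thin at $0$} if $\sum_{|x_Q|\le1}\cS_Q(E)<\infty$. It is \emph{minimally $p$-thin at $\infty$} if $\sum_{|x_Q|\ge1}\cS_Q(E)<\infty$.
\end{definition}

Our first result is the nonlinear version of Na\"im's theorem.

\begin{theorem}\label{th1}
Assume \eqref{A}. Let $u$ be a positive $p$-superharmonic function in $\Omega\cap B_R(0)$ and let $m=\liminf_{x\to0}u/h$. Then $m\in(0,\infty]$, and there is a set $E$, minimally $p$-thin at $0$, such that
\[
\lim_{x\to0,\ x\notin E}\frac{u(x)}{h(x)}=m .
\]
The same limit formula holds if $u$ is $p$-subharmonic and $m=\limsup_{x\to0}u/h$ belongs to $(0,\infty)$.
\end{theorem}

At infinity we obtain a theorem of Ahlfors--Heins and Lelong-Ferrand type.

\begin{theorem}\label{th2}
Assume \eqref{A}. Let $u$ be $p$-subharmonic in $\Omega$ with $m=\sup_\Omega u/h$, or $p$-superharmonic in $\Omega$ with $m=\inf_\Omega u/h$. If $0<m<\infty$, there is a set $E$, minimally $p$-thin at $\infty$, such that
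\[
\lim_{|x|\to\infty,\ x\notin E}\frac{u(x)}{h(x)}=m .
\]
\end{theorem}

The next result shows that the class of exceptional sets cannot be reduced.

\begin{theorem}\label{th3}
Assume \eqref{A}. Let $\xi\in\{0,\infty\}$ and $E\subset\Omega$. The following are equivalent:
\begin{itemize}
\item[1)] $E$ is minimally $p$-thin at $\xi$;
\item[2)] there is a $p$-superharmonic function $u$ in $\Omega$ with $h\le u\le2h$, such that $u=2h$ on $E$ near $\xi$ and $\liminf_{x\to\xi}u/h<2$;
\item[3)] there is a $p$-subharmonic function $u$ in $\Omega$ with $0\le u\le h$, such that $u=0$ on $E$ near $\xi$ and $\limsup_{x\to\xi}u/h>0$.
\end{itemize}
\end{theorem}

We record two consequences. The first describes the open sets in which the Phragm\'en--Lindel\"of principle survives at the critical growth. The second is the Ahlfors--Heins theorem in its original form.

\begin{cor}\label{cor1}
Assume \eqref{A} and let $D\subset\Omega$ be open. Consider the $p$-subharmonic functions $u$ in $D$ such that $\sup_Du/h<\infty$ and $\limsup_{x\to z}u(x)\le0$ for all $z\in\partial D$. All of them are non-positive if and only if $\Omega\setminus D$ is not minimally $p$-thin at $\infty$.
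\end{cor}

\begin{cor}\label{cor2}
Let $u$ be $p$-subharmonic in $\{x_N>0\}$, with $m=\sup u/x_N\in(0,\infty)$. Then $u(r\theta)/r\to m\,\theta_N$ as $r\to\infty$, for all unit vectors $\theta$ with $\theta_N>0$ outside a set of $p$-capacity zero in $\R^N$.
\end{cor}

\begin{remark}\mbox{}
\begin{itemize}
\item[(a)] Theorem \ref{th1} is local, so it applies at every boundary point of every Lipschitz domain. By Theorem \ref{LN} below, $h$ may be replaced there by any positive $p$-harmonic function which vanishes on the boundary near that point.
\item[(b)] In a half-space, $\cS_Q(E)\approx(\operatorname{diam}Q)^p|x_Q|^{-N}\capa(E\cap Q,2Q)$. For $p=2$ this is Aikawa's test. For $p>N$ it reduces to the Beurling-type sum of $(\operatorname{diam}Q/|x_Q|)^N$ over the cubes meeting $E$.
\item[(c)] The capacity enters \eqref{SQ} with the power $1$, and not with the power $1/(p-1)$ of \cite{KM}. Also, the sets described in 2) and 3) are stable under finite unions, in contrast with \cite{LMW}.
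\item[(d)] For $p=2$, Theorem \ref{th2} also holds when $m=0$. We make no claim about that case.
\end{itemize}
\end{remark}

We briefly explain the method. The quotient $\psi=u/h$ satisfies an inequality whose principal part is a linear operator $\cL$, degenerate on $\partial\Omega$. The remaining terms are bounded by the energy density of $\psi$, which is the simplified energy of \cite{PTT}. In other words, they have natural growth in the gradient. Such terms can be absorbed by exponential test functions \cite{BMP}, and, as in \cite{DFJ}, two different exponentials are needed for the two directions. We multiply them by a Green function of $\cL$. A decreasing exponential bounds the energy of $\psi$, summed over all scales, and this gives Theorems \ref{th1} and \ref{th2}. An increasing one bounds the drift of $\psi$ across scales and gives Theorem \ref{th3}. As in the linear theory \cite{Ai}, a Hardy inequality relates the energy to the Whitney cubes.
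\medbreak

Section \ref{II} contains preliminary material. The Green function and the Green identity are the subject of Section \ref{III}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{IV}, and Theorem \ref{th3} and the corollaries in Section \ref{V}.
\bigbreak

\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] Constants $c,C$ depend only on $N,p,L$, unless otherwise indicated. We write $f\approx g$ if $cg\le f\le Cg$. We set $\D=\{2^j:j\in\mathbb Z\}$ and $A(y)=|y|^{p-2}y$.
\item[2)] For $x\in\overline\Omega$ we put $d(x)=x_N-\varphi(x')\approx\operatorname{dist}(x,\partial\Omega)$ and $\|x\|=\max\{|x'|,d(x)\}\approx|x|$. Both functions are $(1+L)$-Lipschitz.
\item[3)] We put $\Omega_r=\{x\in\Omega:\|x\|<r\}$. Given $\delta\in(0,\frac14]$, we put $K_r=\{x\in\Omega_r:d(x)>\delta r\}$. These sets are bi-Lipschitz images of cylinders.
\item[4)] The function $\eta_r$ is a cut-off with $0\le\eta_r\le1$ and $|\nabla\eta_r|\le C/r$, equal to $1$ in $\Omega_{r/2}$ and to $0$ outside $\Omega_{2r/3}$.
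\item[5)] For $F\Subset U$, $\capa(F,U)$ is the infimum of $\int|\nabla\phi|^p$ over all $\phi\in W^{1,p}_0(U)$ with $\phi\ge1$ a.e.\ in a neighborhood of $F$.
\end{enumerate}

\section{Preliminary results}\label{II}

We use the following standard facts from \cite[Chapters 3 and 7]{HKM}. Locally bounded $p$-superharmonic functions are exactly the locally bounded weak supersolutions, normalized by $u(x)=\operatorname{ess\,liminf}_{y\to x}u(y)$. The class of $p$-superharmonic functions is stable under minima and under locally bounded increasing limits. It also contains the lower semicontinuous regularization of the infimum of any family which is locally bounded below.

We also need the following result. It is stated in \cite{LN2} for bounded Lipschitz domains, but it is local and scale invariant.

\begin{theorem}[{\cite[Theorem 2 and Lemma 4.28]{LN2}}]\label{LN}
There are $C\geq1$ and $\alpha\in(0,1)$ with the following property. Let $z\in\partial\Omega$ and $r>0$. Let $u_1,u_2$ be positive $p$-harmonic functions in $\Omega\cap B_r(z)$ which vanish continuously on $\partial\Omega\cap B_r(z)$. Then, for $x,y\in\Omega\cap B_{r/C}(z)$,
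\[
|\nabla u_1(x)|\approx\frac{u_1(x)}{d(x)},\qquad
\Big|\log\frac{u_1(x)}{u_2(x)}-\log\frac{u_1(y)}{u_2(y)}\Big|\le C\Big(\frac{|x-y|}r\Big)^\alpha .
\]
\end{theorem}

The Harnack, Carleson and boundary H\"older estimates \cite[Section 2]{LN2} yield $h$ as a limit of normalized solutions in $\Omega_r$, as $r\to\infty$. Theorem \ref{LN} shows that $h$ is unique up to a factor. These results and Schauder theory give, for some $k\ge1$ and possibly a smaller $\alpha$,
\begin{gather}
|\nabla h|\approx h/d,\qquad|D^jh|\le C_j\,h/d^j\quad\text{in }\Omega,\label{h1}\\
c\Big(\frac{d(x)}r\Big)^k\le\frac{h(x)}{h(z+re_N)}\le C\Big(\frac{d(x)}r\Big)^\alpha,\qquad z\in\partial\Omega,\ x\in\Omega\cap B_r(z).\label{h2}
\end{gather}
We define
\[
d\sigma=|\nabla h|^p\,dx,\qquad\Lambda(r)=\sigma(\Omega_r),\qquad\langle f\rangle_r=\frac1{\Lambda(r)}\int_{\Omega_r}f\,d\sigma .
\]
The boundary Caccioppoli inequality, \eqref{h1} and \eqref{h2} give $\Lambda(r)\approx\sigma(\Omega_r\setminus\Omega_{r/2})\approx r^{N-p}h(re_N)^p$. Hence $(1+c)\Lambda(r)\le\Lambda(2r)\le C\Lambda(r)$. It follows that, for $f\ge0$ and $\rho\le R$ in $\D\cup\{0,\infty\}$,
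\begin{equation}\label{sum}
\sum_{r\in\D,\ \rho\le r\le R}\langle f\rangle_r\approx\int_{\Omega_R}\frac{f\,d\sigma}{\Lambda(\|x\|+\rho)} .
\end{equation}

Let $X_r$ be the set of bounded $g\in W^{1,p}_{\rm loc}(\Omega_r)$ with $\langle d^p|\nabla g|^p\rangle_r<\infty$. It is an algebra, stable under composition with Lipschitz functions. The functions $\kappa_\eps=\min\{1,(h/\eps-1)^+\}$ vanish near $\partial\Omega\cap\overline{\Omega_r}$ and satisfy
\begin{equation}\label{cut}
d|\nabla\kappa_\eps|\le C\,\mathbf 1_{\{h<2\eps\}},\qquad\sigma(\Omega_r\cap\{h<2\eps\})\to0\quad\text{as }\eps\to0 .
\end{equation}
Therefore $hg\in W^{1,p}_0(\Omega_r)$ whenever $g\in X_r$ vanishes near $\{\|x\|=r\}$.
\medbreak

Next, set $a(t)=t(1+t)^{p-2}$, $\Psi(t)=t\,a(t)$ and $q=\max\{2,p\}$. The function $a$ is increasing, and $a(\lambda t)\le\lambda^{q-1}a(t)$ for $\lambda\ge1$. We have $1+\Psi(t)\approx1+t^p$ and $t\le C(\Psi(t)^{1/2}+\Psi(t))$. For $0\le\lambda\le1$ and $\eps\in(0,1)$,
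\begin{equation}\label{young}
\lambda t\le\eps\lambda^2+C_\eps\Psi(t),\qquad
\lambda^{q-1}a(t)\,t'\le\eps\lambda^q\Psi(t)+C_\eps\Psi(t').
\end{equation}
For the first inequality distinguish $t\le1$ from $t>1$, and for the second $t'\le\eps\lambda t$ from $t'>\eps\lambda t$. For $y\ne0$ and $t=|z|/|y|$ we have
\begin{equation}\label{vec}
\begin{gathered}
(A(y+z)-A(y))\cdot z\approx|y|^p\Psi(t),\qquad|A(y+z)-A(y)|\le C|y|^{p-1}a(t),\\
|A(y+z)-A(y)-A'(y)z|\le C|y|^{p-1}\Psi(t).
\end{gathered}
\end{equation}
The first line is classical. The last bound is Taylor's formula if $t\le\frac12$; otherwise its left-hand side is at most $C|y|^{p-1}(t^{p-1}+t)\le C|y|^{p-1}t^p$. Finally, we put
\[
\cE(g,r)=\big\langle g^2+\Psi(d|\nabla g|)\big\rangle_r .
\]

\begin{lemma}\label{cap}
Let $E\subset\Omega$ and $\eps\in(0,1)$.
\begin{itemize}
\item[(i)] If $g\in W^{1,p}(2Q)$ is non-negative and $g\ge\eps$ in a neighborhood of $E\cap Q$, then
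\[
\cS_Q(E)\le C_\eps\int_{2Q}\big(g^2+\Psi(d|\nabla g|)\big)\frac{d\sigma}{\Lambda(\|x\|)} .
\]
\item[(ii)] There are an open set $O\supset E$ and $\chi\in W^{1,p}_{\rm loc}(\Omega)$, with $0\le\chi\le1$ and $\chi=1$ a.e.\ in $O$, such that $J=\mathbf 1_{\{\chi>0\}}+d^p|\nabla\chi|^p$ satisfies
\[
\sum_{r\in\D}\langle J\rangle_r\le C\sum_Q\cS_Q(E)+\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $2Q$ the functions $d$, $h$ and $\|x\|$ are comparable to constants. Thus
\[
\cS_Q(E)\approx\capa(E\cap Q,2Q)\,\frac{d^p|\nabla h|^p}{\Lambda(\|x\|)}\quad\text{on }2Q .
\]
For (i), test the capacity with $\min\{1,(2g/\eps-1)^+\}$ times a cut-off for $Q$ in $2Q$. The gradient of this function is at most $C_\eps d^{-1}(1+d|\nabla g|)\mathbf 1_{\{g>\eps/2\}}$.

For (ii), choose for each $Q$ an admissible function $\phi_Q$, with $0\le\phi_Q\le1$, which is as close to optimal as we wish. Poincar\'e's inequality gives $|\{\phi_Q>\frac12\}|\le C(\operatorname{diam}Q)^p\int|\nabla\phi_Q|^p$. Take $\chi=\sup_Q(2\phi_Q-1)^+$, and use \eqref{sum} with $\rho=0$ and $R=\infty$.
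\end{proof}

To treat super- and subsolutions together we use a sign $s\in\{-1,1\}$ and write
\[
u=h\psi,\qquad\psi=1+sw,\qquad\text{so that}\quad su=h(s+w).
\]

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Assume that $su$ is a supersolution in $\Omega_r$ and that $|w|\le1$. Then, for $\zeta\in X_r$ with $0\le\zeta\le1$,
\[
\int_{\Omega_{3r/4}}\zeta^p|\nabla u|^p\,dx\le C\int_{\Omega_r}\big(\zeta^p+d^p|\nabla\zeta|^p\big)\,d\sigma .
\]
In particular $w\in X_{3r/4}$ and $\langle d^p|\nabla w|^p\rangle_{3r/4}\le C$.
\end{lemma}

\begin{proof}
Let $\tilde\zeta$ be the product of $\zeta$, $\kappa_\eps$ and a cut-off for $\Omega_{3r/4}$ in $\Omega_r$. Testing with $h(1-w)\tilde\zeta^p=s((1+s)h-u)\tilde\zeta^p\ge0$ gives
\[
\int\tilde\zeta^p|\nabla u|^p\le C\int(\tilde\zeta|\nabla u|)^{p-1}\big(\tilde\zeta|\nabla h|+h|\nabla\tilde\zeta|\big).
\]
Apply Young's inequality, \eqref{h1} and \eqref{cut}, and let $\eps\to0$.
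\end{proof}

\begin{lemma}[Hardy inequality]\label{hardy}
If $|g|\le1$ and $hg\in W^{1,p}_0(\Omega_r)$, then
\[
\cE(g,r)\approx\big\langle\Psi(d|\nabla g|)\big\rangle_r\approx\big\langle\Psi(|\nabla(hg)|/|\nabla h|)\big\rangle_r .
\]
\end{lemma}

\begin{proof}
We have $hg^2\in W^{1,p}_0(\Omega_r)$, so $\int A(\nabla h)\cdot\nabla(hg^2)=0$. Moreover,
\[
\nabla(hg^2)=g^2\nabla h+2gh\nabla g=2g\nabla(hg)-g^2\nabla h .
\]
Hence
\begin{equation}\label{har}
\int g^2\,d\sigma\le C\int|g|\,t\,d\sigma\qquad\text{both for }t=d|\nabla g|\text{ and for }t=|\nabla(hg)|/|\nabla h| .
\end{equation}
By \eqref{young}, $\int g^2d\sigma\le C\int\Psi(t)\,d\sigma$ in both cases. Each choice of $t$ is bounded by $C|g|$ plus $C$ times the other one, and $\Psi(|g|)\le Cg^2$. The result follows.
\end{proof}

\begin{lemma}\label{poinc}
Let $g\in X_r$, $0\le g\le1$, and assume that $|\{g>0\}\cap K_r|\le\tau|K_r|$ with $\tau\le\frac12$. Then
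\[
\big\langle(d/r)^2g^2\big\rangle_r\le\big(\delta^2+C_\delta\tau^{1/N}\big)\,\cE(g,r).
\]
\end{lemma}

\begin{proof}
On $\Omega_r\setminus K_r$ we have $d/r\le\delta$. On $K_r$, H\"older's inequality and the $L^1$ Sobolev--Poincar\'e inequality for $g^2$ give
\[
\int_{K_r}g^2\,dx\le C_\delta\tau^{1/N}r\int_{K_r}g|\nabla g|\,dx .
\]
There $d\ge\delta r$, and $|\nabla h|$ is comparable to a constant, with a factor depending on $\delta$. We conclude by \eqref{young}.
\end{proof}

\section{A Green identity for the quotient}\label{III}

Consider the smooth symmetric matrix $M=h^2A'(\nabla h)$ and the operator $\cL=\dv(M\nabla\,\cdot\,)$. By \eqref{h1},
\[
M\approx d^2|\nabla h|^p\,\mathrm{Id},\qquad|\nabla M|\le Cd|\nabla h|^p .
\]
After normalization, $\cL$ is therefore uniformly elliptic with Lipschitz coefficients on each Whitney cube, and the interior estimates of \cite[Chapters 8 and 9]{GT} apply. Since $A'(y)y=(p-1)A(y)$ and $\Delta_ph=0$, we have
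\begin{equation}\label{Lh}
\cL(h^\beta)=(p-1)\beta(\beta+1)h^\beta|\nabla h|^p,\qquad\cL(\log h)=(p-1)|\nabla h|^p .
\end{equation}

We begin with a maximum principle in thin strips, in which no condition is imposed on $\partial\Omega$. Passing from such a lemma to a boundary Harnack estimate, as we do afterwards, follows the scheme of \cite{DS}.

\begin{lemma}\label{strip}
For each $\tau\in(0,1)$ there is $\delta_0>0$ such that the following holds. Let $0<\delta'\le\delta_0$, let $y\in\Omega$ satisfy $d(y)<\delta'r$, and let $S=\Omega\cap B_r(y)\cap\{d<\delta'r\}$. Let $g\in C^1(\Omega)$ be bounded above in $S$, with $\cL g\ge0$ in $S$. If $g\le T$ on $\overline{B_r(y)}\cap\{d=\delta'r\}$, then
\[
g(y)\le T+\tau\big(\textstyle\sup_Sg-T\big)^+ .
\]
\end{lemma}

\begin{proof}
It suffices to show that $g(y)\le\tau$ when $T=0$ and $g\le1$ in $S$. Let $z=y-d(y)e_N$ and $\bar h=h/h(z+2re_N)$. By \eqref{h2}, $cd/r\le\bar h^{1/k}\le C(d/r)^{\alpha/k}$ in $S$. Also $|\cL(|x-y|^2/r^2)|\le C(d/r)|\nabla h|^p$ in $S$. Hence, by \eqref{Lh}, the function
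\[
b=C_0\bar h^{1/k}-|x-y|^2/r^2
\]
satisfies $\cL b\ge0$ in $S$ for a suitable $C_0$. Choose $\delta_0$ so that $C_0\bar h^{1/k}\le\tau$ and $\bar h\le1$ in $S$.

For $\eps>0$, the function $\tau-b-\eps\log\bar h$ is a supersolution in $S$. It is non-negative, it is at least $1$ on $\partial B_r(y)$, and it tends to $+\infty$ at $\partial\Omega$. It therefore dominates $g$. Let $\eps\to0$ and use $b(y)>0$.
\end{proof}

\begin{theorem}[Green function]\label{green}
Let $\delta\in(0,\frac14]$ and $\rho>0$. There is $\Gamma=\Gamma_\rho\in C^1(\Omega)$ such that, with constants depending also on $\delta$,
\begin{equation}\label{G1}
\Gamma(x)\approx\frac1{\Lambda(\|x\|+\rho)},\qquad d|\nabla\Gamma|\le C\Gamma,
\end{equation}
and, for every $R>\rho$ and every $g\in X_R$ vanishing near $\{\|x\|=R\}$,
\begin{equation}\label{G2}
\int_{\Omega_R} M\nabla\Gamma\cdot\nabla g\,dx=\fint_{K_\rho}g\,dx .
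\end{equation}
\end{theorem}

\begin{proof}
We proceed in four steps.

\step{1}{Construction.}
Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ for the norm $(\int M\nabla g\cdot\nabla g)^{1/2}$. By \eqref{har}, $\int g^2d\sigma\le C\|g\|_{\mathcal H}^2$. The Lax--Milgram lemma thus gives $\Gamma\in\mathcal H$ with
\[
-\cL\Gamma=f:=\mathbf 1_{K_\rho}/|K_\rho| ,
\]
and $\Gamma\in C^1(\Omega)$ by interior regularity. Testing with truncations of $\Gamma$ shows that $0\le\Gamma\le\sup_{K_\rho}\Gamma<\infty$. Testing with $\min\{\Gamma,t\}$ gives
\begin{equation}\label{trunc}
\int\min\{\Gamma,t\}^2\,d\sigma\le Ct,\qquad t>0 .
\end{equation}

\step{2}{Interior estimates.}
On $K_\rho$ we have $f\approx|\nabla h|^p/\Lambda(\rho)$. Comparison with a quadratic polynomial in a ball $B\subset K_\rho$ of radius $c\rho$ gives $\Gamma\ge c/\Lambda(\rho)$ in $\frac12B$. By the weak Harnack inequality along chains of balls, the same bound holds in all of $K_\rho$.

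Thus $\cL\Gamma+V\Gamma=0$ in $\Omega$ with $0\le V\le C|\nabla h|^p$. Consequently $\Gamma$ satisfies Harnack's inequality on every Whitney cube, and $d|\nabla\Gamma|\le C\Gamma$. Formula \eqref{G2} holds for $g\kappa_\eps$, and by \eqref{cut} we may let $\eps\to0$.

Put $\gamma(r)=\Gamma(re_N)$. Harnack chains give an exponent $l$ such that
\begin{equation}\label{chain}
c\,(d/r)^l\gamma(r)\le\Gamma\le C(d/r)^{-l}\gamma(r)\quad\text{in }\Omega_{(6+L)r},\qquad r>0 .
\end{equation}

\step{3}{Let $n(x)=\|x\|+\rho$ and $r\ge\rho$. Then $\Gamma\ge c\gamma(r)$ in $\Omega_{4r}$, and $\Gamma\le C\gamma(r)$ in $\{r/2\le n\le2r\}$.}
The lower bound follows from \eqref{chain} and from Lemma \ref{strip} applied to $-\Gamma\le0$.

For the upper bound, let
\[
U=\{x\in\Omega:r/4<n(x)<4r\},\qquad\varsigma=\frac{\min\{n-r/4,\,4r-n\}}{1+L},\qquad P=\sup_U\varsigma^l\Gamma<\infty .
\]
Take $\tau=2^{-l-1}$ and $\delta'=\min\{\delta_0,\delta/16\}$. Let $y\in U$ and $r'=\varsigma(y)/2$. The function $\varsigma$ is $1$-Lipschitz, so $\Omega\cap B_{r'}(y)\subset U$ and $\Gamma\le P/r'^{\,l}$ there.

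The strip $\Omega\cap B_{r'}(y)\cap\{d<\delta'r'\}$ does not meet $K_\rho$. Indeed, if $U$ meets $K_\rho$, then $r<8\rho$ and so $\delta'r'\le\delta\rho$. Hence Lemma \ref{strip} and \eqref{chain} give
\[
\Gamma(y)\le C(r/r')^l\gamma(r)+\tau P/r'^{\,l}
\]
when $d(y)<\delta'r'$. When $d(y)\ge\delta'r'$, this follows from \eqref{chain} alone. Multiplying by $\varsigma(y)^l$, we get $P\le Cr^l\gamma(r)+P/2$, which proves the claim.

\step{4}{Conclusion.}
Taking $t=c\gamma(r)$ in \eqref{trunc}, we get $\gamma(r)\le C/\Lambda(r)$ for $r\geq\rho$. If $r\ge2\rho$, use in \eqref{G2} a cut-off equal to $1$ on $\{n\le r\}$ and to $0$ on $\{n\ge2r\}$. Steps 2 and 3 give $1\le C\gamma(r)\Lambda(r)$. By \eqref{chain}, this extends to $r\ge\rho$. Step 3 with $r=n(x)$ now gives \eqref{G1}.
\end{proof}

The next lemma takes the place of the Riesz representation. Given $u=h\psi$, we put
\[
\mathsf e=\big(A(\nabla u)-A(\psi\nabla h)\big)\cdot h\nabla\psi\ge0 .
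\]
By \eqref{h1} and \eqref{vec},
\begin{equation}\label{e}
\mathsf e\approx\Psi(d|\nabla\psi|)\,|\nabla h|^p\quad\text{where }\tfrac14\le\psi\le2 .
\end{equation}

\begin{lemma}[Green identity]\label{ident}
Let $0<\rho\le R/2$ and $G=\Gamma_\rho\,\eta_R$. Let $u=h\psi$, with $\psi\in X_{3R/4}$ and $0\le\psi\le2$. Let $F$ be continuous and piecewise $C^1$ on $[0,2]$, with $F=0$ on $[0,\frac14]$, and put $\Phi(t)=\int_1^t\lambda^{p-2}F(\lambda)\,d\lambda$. Then
\[
\Big|\int A(\nabla u)\cdot\nabla\big(hF(\psi)G\big)-\int F'(\psi)G\,\mathsf e-\fint_{K_\rho}\Phi(\psi)\Big|\le C_*\int|F(\psi)|\,G\,\mathsf e+C_F\,\mathcal B,
\]
where
\[
\mathcal B=\big\langle|\psi-1|+d|\nabla\psi|+\Psi(d|\nabla\psi|)\big\rangle_{3R/4}.
\]
The constants depend on $\delta$ but not on $\rho$ or $R$, and $C_*$ does not depend on $F$.
\end{lemma}

\begin{proof}
All the integrands below vanish a.e.\ on $\{\psi\le\frac14\}$. Elsewhere, \eqref{vec} and \eqref{e} give
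\[
A(\nabla u)=\psi^{p-1}A(\nabla h)+\psi^{p-2}hA'(\nabla h)\nabla\psi+\mathcal R,\qquad|\mathcal R|\le C\mathsf e/|\nabla h| .
\]
Write $\nabla(hFG)=F'G\,h\nabla\psi+F(G\nabla h+h\nabla G)$. We pair the first term with $A(\nabla u)$ using the definition of $\mathsf e$, and the second using the expansion above. Since $A'(y)y=(p-1)A(y)$, we obtain the pointwise identity
\[
A(\nabla u)\cdot\nabla(hFG)=A(\nabla h)\cdot\nabla(h\psi^{p-1}FG)+F'G\,\mathsf e+M\nabla\Phi(\psi)\cdot\nabla G+F\,\mathcal R\cdot(G\nabla h+h\nabla G).
\]
The first term on the right has integral zero, because $h$ is $p$-harmonic.

By \eqref{G1}, the last term is bounded by $C|F|(G+\Gamma d|\nabla\eta_R|)\,\mathsf e$. Moreover, $\Gamma\approx1/\Lambda(R)$ on the support of $\nabla\eta_R$. The integral of this term is therefore bounded as claimed.

Finally, by \eqref{G2} with $g=\Phi(\psi)\eta_R$,
\[
\int M\nabla\Phi(\psi)\cdot\nabla G=\fint_{K_\rho}\Phi(\psi)+\int\big(\Gamma M\nabla\Phi(\psi)-\Phi(\psi)M\nabla\Gamma\big)\cdot\nabla\eta_R ,
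\]
and the last integral is bounded by $C_F\mathcal B$.
\end{proof}

\section{Existence of fine limits}\label{IV}

We first show that the energy of a bounded quotient is summable over all scales.

\begin{prop}\label{energy}
Let $R\in\D$. Assume that $su$ is $p$-superharmonic in $\Omega_R$ and that $\frac12\le\psi\le2$. Then
\[
\sum_{r\in\D,\ r\le R/2}\big\langle\Psi(d|\nabla w|)\big\rangle_r\le C .
\]
\end{prop}

\begin{proof}
By Lemma \ref{cacc}, $\psi\in X_{3R/4}$ and $\mathcal B\le C$. Apply Lemma \ref{ident} with $\delta=\frac14$ and with $F$ such that
\[
F(\psi)=s\,e^{-(C_*+1)w}\quad\text{for }\psi\in[\tfrac12,2].
\]
Then $F'(\psi)=-(C_*+1)|F(\psi)|$. Since $sF(\psi)\ge0$ and $su$ is a supersolution, the first integral in Lemma \ref{ident} is non-negative. Hence
\[
\int|F(\psi)|\,G\,\mathsf e\le\fint_{K_\rho}\Phi(\psi)+C\mathcal B\le C .
\]
We conclude by \eqref{e}, \eqref{G1} and \eqref{sum}, letting $\rho\to0$.
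\end{proof}

The next lemma turns information in measure on $K_r$ into a pointwise bound up to the boundary.

\begin{lemma}\label{prop}
For each $\eps\in(0,\frac12)$ there are $\delta,\tau>0$ with the following property. Assume that $su$ is $p$-superharmonic in $\Omega_r$ and that $\frac12\le\psi\le2$. Let $b$ be a number with $1+sb\in[\frac12,2]$ and $\fint_{K_r}|w-b|\le\tau$. Then $w\ge b-\eps$ in $\Omega_{r/4}$.
\end{lemma}

\begin{proof}\mbox{}
\step{1}{Given $\delta$, if $\tau$ is small, then $w\ge b-\eps/2$ on $\{\|x\|\le r/2,\ d\ge2\delta r\}$.}
Let $y$ belong to this set and let $B=B_{\varrho\delta r}(y)$, with $\varrho$ so small that $B\subset K_r$. In $B$ we have $su\ge h(y)(s+w-C_1\varrho)$. Thus the non-negative subsolution
\[
\big(h(y)(s+b-C_1\varrho)-su\big)^+
\]
is at most $h(y)|w-b|$ in $B$. The local maximum principle \cite[Theorem 3.34]{HKM} gives $w(y)\ge b-C_1\varrho-C_{\delta,\varrho}\tau^{1/p}$. Choose first $\varrho$ and then $\tau$.

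\step{2}{Conclusion.}
Put $\lambda=1+s(b-\eps/2)\in[\frac14,3]$. Put $\lambda_0=\frac14$ if $s=1$, and $\lambda_0=3$ if $s=-1$. Let $\beta$ be continuous and monotone, equal to $\lambda_0$ on $[0,2\delta r]$ and to $\lambda$ on $[3\delta r,\infty)$. Let $v\in C(\overline{\Omega_{r/2}})$ be the $p$-harmonic function with boundary values $h\,\beta(d)$.

By Step 1 and the comparison principle, $su\ge sv$ in $\Omega_{r/2}$. Comparison and \eqref{h2} also give
\[
h/4\le v\le3h,\qquad|v-\lambda h|\le C\delta^\alpha h(re_N).
\]
Hence, for small $t>0$, we have $|v/h-\lambda|\le C\delta^\alpha t^{-k}$ at the points where $d\ge tr$. If $x\in\Omega_{r/4}$ and $d(x)<tr$, Theorem \ref{LN} shows that the values of $v/h$ at $x$ and at $x+tre_N$ differ by at most $Ct^\alpha$. Choosing first $t$ and then $\delta$, we get $|v/h-\lambda|\le\eps/2$ in $\Omega_{r/4}$. The lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{th1} and \ref{th2}}]
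Let $\xi=0$ in Theorem \ref{th1} and $\xi=\infty$ in Theorem \ref{th2}.

\step{1}{Reduction to a bounded quotient.}
Suppose that $u$ is positive and $p$-superharmonic near $0$. In a small $\Omega_r$ it dominates a positive $p$-harmonic function vanishing on $\partial\Omega$, so $m>0$ by Theorem \ref{LN}. If $m=\infty$ there is nothing to prove.

In all remaining cases $0<m<\infty$. If $u$ is $p$-superharmonic, replace it by $\min\{u/m,2h\}$ and set $s=1$. If it is $p$-subharmonic, replace it by $\max\{u/m,h/2\}$ and set $s=-1$. Then $su$ is $p$-superharmonic and $\frac12\le\psi\le2$. This holds in some $\Omega_R$ if $\xi=0$, and in $\Omega$ if $\xi=\infty$. Moreover,
\begin{equation}\label{inf}
\inf_{\Omega_r}w\to0\quad\text{as }r\to\xi .
\end{equation}
In particular $\liminf_{x\to\xi}w\ge0$. It suffices to show that $w\to0$ outside a minimally $p$-thin set. From now on $r\in\D$. By Proposition \ref{energy}, with $R\to\infty$ when $\xi=\infty$,
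\begin{equation}\label{conv}
\sum_{r\text{ near }\xi}\big\langle\Psi(d|\nabla w|)\big\rangle_r<\infty .
\end{equation}

\step{2}{For every $\delta$, we have $\fint_{K_r}|w|\to0$ as $r\to\xi$.}
Let $b_r$ be the mean value of $w$ over $\{x\in\Omega_r:d>r/4\}$. By \eqref{conv}, $\langle d|\nabla w|\rangle_r\to0$. Poincar\'e's inequality then gives $\fint_{K_r}|w-b_r|\to0$ for every $\delta$. By Lemma \ref{prop},
\[
\inf_{\Omega_r}w\le b_r\le\inf_{\Omega_{r/4}}w+o(1),
\]
and so $b_r\to0$ by \eqref{inf}.

\step{3}{For every $\eps\in(0,1)$, the set $E_\eps=\{w>2\eps\}$ is minimally $p$-thin at $\xi$.}
Let $g=(w-\eps)^+$. Lemma \ref{hardy}, applied to $g\eta_r$, gives
\[
\cE(g,r/2)\le C\big\langle\Psi(d|\nabla w|)\big\rangle_r+C\big\langle(d/r)^2g^2\big\rangle_r .
\]
Fix $\delta$ small. By Step 2 and Lemma \ref{poinc}, the last term is at most $\frac12\cE(g,r)$ for $r$ near $\xi$. The numbers $\cE(g,r)$ are bounded, by Lemma \ref{cacc}. Summing over finite ranges of $r$ and using \eqref{conv}, we obtain $\sum_{r\text{ near }\xi}\cE(g,r)<\infty$.

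The set $E_\eps$ is open and $g\ge\eps$ on it. By \eqref{sum} and Lemma \ref{cap}(i), the sum of $\cS_Q(E_\eps)$ over the cubes near $\xi$ is finite. The other cubes in the definition lie in a set $\Omega_{r_2}\setminus\Omega_{r_1}$, and they contribute at most $C\Lambda(r_2)/\Lambda(r_1)$.

\step{4}{Conclusion.}
For $j\ge2$, choose a neighborhood $U_j$ of $\xi$ such that $\sum_Q\cS_Q(E_{1/j}\cap U_j)\le2^{-j}$. Since capacity is countably subadditive, $E=\bigcup_j(E_{1/j}\cap U_j)$ is minimally $p$-thin at $\xi$. In $U_j\setminus E$ we have $w\le2/j$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{V}

The main point is the following construction.

\begin{prop}\label{constr}
There are $\delta\in(0,\frac14]$ and $\eps_0>0$ such that the following holds. Let $s\in\{-1,1\}$, and let $E\subset\Omega$ satisfy $\sum_Q\cS_Q(E)<\eps_0$. Then there is $u=h(1+sw)$ such that $su$ is $p$-superharmonic in $\Omega$ and
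\[
0\le w\le1,\qquad w=1\text{ on }E,\qquad\fint_{K_r}w\le\frac12\quad\text{for all }r\in\D .
\]
\end{prop}

\begin{proof}
Let $O$, $\chi$ and $J$ be given by Lemma \ref{cap}(ii), so that $\sum_{r\in\D}\langle J\rangle_r\le C\eps_0$. We may assume $\eps_0\le1$. Fix $R\in\D$. Let $u=h(1+sw)$ minimize $\int_{\Omega_R}|\nabla u|^p$ over the closed affine set
\[
\big\{v\in h(1+s\chi)+W^{1,p}_0(\Omega_R):\ v=(1+s)h\text{ a.e.\ in }O\cap\Omega_R\big\}.
\]
Then
\begin{equation}\label{EL}
\int A(\nabla u)\cdot\nabla\phi=0\quad\text{for all }\phi\in W^{1,p}_0(\Omega_R)\text{ with }\phi=0\text{ a.e.\ in }O .
\end{equation}
We split the argument into five steps.

\step{1}{We have $0\le w\le1$, and $su$ is a supersolution in $\Omega_R$.}
The functions $h(w-1)^+$ and $hw^-$ are admissible in \eqref{EL}. Subtract the equations of $(1+s)h$ and of $h$, respectively. The strict monotonicity of $A$ shows that both functions vanish. In particular $w\in X_R$.

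Now let $0\le\phi\in C_c^\infty(\Omega_R)$ and $v=su+\phi$. The function $\max\{v,(1+s)h\}$ has the boundary values of the $p$-harmonic function $(1+s)h$, so its energy is at least that of $(1+s)h$. Hence the energy of $\min\{v,(1+s)h\}$ is at most that of $v$. Since $s\min\{v,(1+s)h\}$ is a competitor, we get $\int|\nabla(su)|^p\le\int|\nabla(su+\phi)|^p$. Thus $su$ is a supersolution.

\step{2}{We have $\cE(w,R)\le C\eps_0$.}
Put $T=|\nabla(hw)|/|\nabla h|$ and $T'=|\nabla(h\chi)|/|\nabla h|$, and note that $\Psi(T')\le CJ$. Use $\phi=h(w-\chi)$ in \eqref{EL} and subtract the equation of $h$. By \eqref{vec},
\[
\langle\Psi(T)\rangle_R\le C\langle a(T)T'\rangle_R ,
\]
so $\langle\Psi(T)\rangle_R\le C\langle J\rangle_R$ by \eqref{young}. Lemma \ref{hardy} gives $\cE(w-\chi,R)\le C\langle J\rangle_R$. Since $\cE(\chi,R)\le C\langle J\rangle_R$, the claim follows.

\step{3}{Let $g=(w-\frac12)^+$. There are $\delta,\tau\in(0,\frac14]$ such that, if $r\le R$ and $\fint_{K_r}w\le\tau$, then}
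\begin{equation}\label{rec}
\cE(g,r/2)\le C\langle J\rangle_r+\tfrac12\cE(g,r).
\end{equation}

Write $\eta=\eta_r$ and $\phi=hg\eta^q$. The function $\phi(1-\chi^p)$ is admissible in \eqref{EL}, and $|\nabla\phi|\le C(|\nabla u|+|\nabla h|)$. Using Young's inequality and Lemma \ref{cacc} with $\zeta=\chi$, we find
\begin{align*}
\Big|\int A(\nabla u)\cdot\nabla\phi\Big|=\Big|\int A(\nabla u)\cdot\nabla(\phi\chi^p)\Big|
&\le C\int_{\Omega_{3r/4}}\chi^p|\nabla u|^p\,dx+C\int_{\Omega_r}J\,d\sigma\\
&\le C\int_{\Omega_r}J\,d\sigma .
\end{align*}
On $\{g>0\}$ we have $u=(1+\frac s2)h+shg$. Subtract the equation of $(1+\frac s2)h$ and put $T=|\nabla(hg)|/|\nabla h|$. By \eqref{vec},
\[
\langle\eta^q\Psi(T)\rangle_r\le C\langle J\rangle_r+C\big\langle\eta^{q-1}a(T)\,g\,d/r\big\rangle_r .
\]
By \eqref{young}, it follows that
\[
\langle\eta^q\Psi(T)\rangle_r\le C\langle J\rangle_r+C\big\langle(d/r)^2g^2\big\rangle_r .
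\]
Now $|\nabla\phi|/|\nabla h|\le\eta^qT+Cg\,d/r$ and $\Psi(\eta^qT)\le\eta^q\Psi(T)$. So Lemma \ref{hardy}, applied to $g\eta^q$, gives
\[
\cE(g,r/2)\le C\langle J\rangle_r+C\big\langle(d/r)^2g^2\big\rangle_r ,
\]
where $C$ does not depend on $\delta$. Since $|\{g>0\}\cap K_r|\le2\tau|K_r|$, Lemma \ref{poinc} yields \eqref{rec} if we choose first $\delta$ and then $\tau$. Both are now fixed.

\step{4}{If $\eps_0$ is small, independently of $R$, then $\fint_{K_\rho}w\le\tau$ for all $\rho\in\D$ with $\rho\le R$.}
We argue by downward induction. For $\rho=R$, Step 2 gives $\fint_{K_R}w\le C\eps_0^{1/2}$.

Let $\rho\le R/2$, and assume the claim for all $r\in\D\cap[2\rho,R]$. Summing \eqref{rec} over these $r$ and using Step 2, we get $\sum_{\rho\le r\le R}\cE(g,r)\le C\eps_0$. By \eqref{sum} and \eqref{G1},
\begin{equation}\label{low}
\int_{\Omega_R}\Psi(d|\nabla g|)\,\Gamma_\rho\,d\sigma\le C\eps_0 .
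\end{equation}

Let $\vartheta$ be equal to $1$ on $[0,\frac12]$, equal to $0$ on $[\frac34,1]$, and affine in between. We apply Lemma \ref{ident} with $F$ such that
\[
F(\psi)=s\,e^{C_*w}\vartheta(w)\quad\text{for }w\in[0,1].
\]
This is compatible with the requirement $F=0$ on $[0,\frac14]$ for both signs $s$. The function $hF(\psi)G$ vanishes in $O$, so the first integral in Lemma \ref{ident} is zero by \eqref{EL}. Moreover,
\[
F'(\psi)=C_*|F(\psi)|+e^{C_*w}\vartheta'(w),\qquad
\Phi(\psi)=\int_0^w(1+s\lambda)^{p-2}e^{C_*\lambda}\vartheta(\lambda)\,d\lambda\ge cw .
\]
By Step 2, $\mathcal B\le C\eps_0^{1/2}$. On $\{\frac12<w<\frac34\}$ we have $\nabla w=\nabla g$ and $\psi\ge\frac14$. Therefore \eqref{e} and \eqref{low} give
\[
c\fint_{K_\rho}w\le C\int_{\{1/2<w<3/4\}}G\,\mathsf e+C\mathcal B\le C\eps_0^{1/2}.
\]
The constants depend neither on $\rho$ nor on $R$, so the induction closes when $\eps_0$ is small.

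\step{5}{Conclusion.}
Denote by $u_R=h(1+sw_R)$ the function just constructed, normalized so that $su_R$ is $p$-superharmonic. Then $w_R=1$ everywhere in $O\cap\Omega_R$.

Let $v_j$ be the lower semicontinuous regularization of $\inf_{R\ge2^j}su_R$ in $\Omega_{2^j}$. The functions $v_j$ are $p$-superharmonic, and they increase to a $p$-superharmonic function $h(s+w)$ in $\Omega$. We have $w=1$ in $O$ and $0\le w\le\liminf_Rw_R$. Step 4 and Fatou's lemma give $\fint_{K_r}w\le\tau$ for all $r\in\D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Assume 1). There is a neighborhood $U$ of $\xi$ such that $\sum_Q\cS_Q(E\cap U)<\eps_0$. Apply Proposition \ref{constr} to $E\cap U$. Since $K_r\subset\{\delta r<\|x\|<r\}$, we have $\liminf_{x\to\xi}w\le\frac12$. The choice $s=1$ gives 2), and the choice $s=-1$ gives 3).

Conversely, let $u$ be as in 2) or 3). The number $m$ of Theorem \ref{th1} or Theorem \ref{th2} lies in $[1,2)$ in the first case, and in $(0,1]$ in the second. On $E$ near $\xi$, the quotient $u/h$ equals $2$, respectively $0$. So, near $\xi$, the set $E$ is contained in the exceptional set given by that theorem. This proves 1).
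\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
Suppose that one of these functions $u$ takes a positive value. By the pasting lemma \cite[Lemma 7.9]{HKM}, the extension of $u^+$ by zero is $p$-subharmonic in $\Omega$. Moreover $0<\sup u^+/h<\infty$. By Theorem \ref{th2}, the set $\Omega\setminus D$, on which this extension vanishes, is minimally $p$-thin at $\infty$.

Conversely, suppose that $\Omega\setminus D$ is minimally $p$-thin at $\infty$. Let $u$ be given by Theorem \ref{th3}, 3), so that $u=0$ on $\Omega\setminus(D\cup\Omega_r)$ for some $r$. The function $v=(u-\sup_{\Omega_r}h)^+$ is $p$-subharmonic, satisfies $0\le v\le h$, and vanishes on $\Omega\setminus D$. By upper semicontinuity, it satisfies the boundary condition on $\partial D$. By the proof of Theorem \ref{th3}, $\sup_{K_t}u/h\ge\frac12$ for all $t\in\D$, while $\inf_{K_t}h\to\infty$ as $t\to\infty$ by \eqref{h2}. Hence $v$ is positive somewhere in $D$.
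\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
Let $E$ be given by Theorem \ref{th2} and fix $\eps>0$. Consider the cubes $Q$ with $|x_Q|\ge1$ which meet the cone $\{x_N\ge\eps|x|\}$. They satisfy $\operatorname{diam}Q\ge c_\eps|x_Q|$, and therefore
\[
\sum_Q|x_Q|^{p-N}\capa(E\cap Q,2Q)<\infty ,
\]
where the sum runs over these cubes. If $p>N$, only finitely many of them meet $E$, and we are done.

Let $p\le N$. Denote by $C_p$ the Sobolev capacity in $\R^N$ and put $\pi(x)=x/|x|$. A Lipschitz map increases $C_p$ by at most a factor depending only on $N$, $p$ and its Lipschitz constant \cite[Theorem 5.2.1]{AdH}. Applying this to $\pi$ on $|x_Q|^{-1}(E\cap Q)$, we get $\sum_QC_p(\pi(E\cap Q))<\infty$. Hence the directions which belong to infinitely many of the sets $\pi(E\cap Q)$ form a set of capacity zero. For any other $\theta$ with $\theta_N\ge\eps$, we have $r\theta\notin E$ for all large $r$. It remains to let $\eps\to0$ along a sequence.
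\end{proof}

\end{document}
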